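\documentclass{amsart}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{assump}[theor]{Assumption}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{defi}[theor]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theor]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\St}{\operatorname{St}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\step}[1]{\medskip\noindent\underline{#1.}\ }

\title{Fitting Distances in the Plane: An Efficient Approximation Scheme}
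\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Multidimensional scaling asks for $n$ points whose distances are as close as possible to a given table of dissimilarities. For least-squares fitting in the plane, recent work gave an additive approximation scheme and left open whether relative error is achievable. We show that it is, for the sum of $p$-th powers of the errors and every fixed rational $p\ge1$. Given integer dissimilarities at most $\Delta$, our randomized algorithm finds a $(1+\varepsilon)$-approximation in time $f(p,\varepsilon)(n\Delta)^{C_p}$, where the exponent does not depend on $\varepsilon$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Fitting a table of distances.}
Multidimensional scaling turns a table of dissimilarities into a picture. The input is a symmetric $n\times n$ matrix $D$ with nonnegative entries and zero diagonal. It need not satisfy the triangle inequality. The output is a configuration $y=(y_1,\dots,y_n)$ in $\R^2$, which is judged by its \emph{stress}
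\[
\St(y):=\sum_{i<j}\bigl|\,|y_i-y_j|-D_{ij}\bigr|^p,
\qquad
\OPT:=\min_{y\in(\R^2)^n}\St(y).
\]
For $p=2$ this is the raw stress of Kruskal~\cite{Kru64}. Larger $p$ puts more weight on the worst pairs. The plane is the usual target when the method is used for visualization.

\step{Relative error}
Placing all points at the origin gives stress $\sum D_{ij}^p$. An \emph{additive} scheme finds stress at most $\OPT+\varepsilon\sum D_{ij}^p$, and for $p=2$ such a scheme was given by Anderson, Bakshi, and Hopkins~\cite{ABH25}. This guarantee says little when the data have a good planar picture, because $\OPT$ is then far below $\sum D_{ij}^p$. The same authors ask for a \emph{multiplicative} scheme. They also note that no efficient approximation algorithm was known in any fixed dimension above one. We address the planar case of their question:

\emph{Can one find, in polynomial time, a configuration in the plane whose stress is at most $(1+\varepsilon)\OPT$?}

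\subsection*{Examples}
The following inputs show what is gained by relative error and where the difficulty lies.

\step{Noisy planar distances}
Suppose that $D$ records the distances of points spread over a region of diameter $\Delta$, with arbitrary errors of order one. Then $\OPT=O(n^2)$, whereas the additive guarantee permits stress $\varepsilon n^2\Delta^p$.

\step{Graph drawing}
If $D$ is the path metric of a connected graph, its entries are integers below $n$, and our running time is polynomial in $n$.

\step{Nearly collinear points}
Take the points $(i,\pm h)$, $1\le i\le n$, with $1\le h\ll\sqrt n$. Changing one sign changes the distance to a point $t\ge h$ steps away by about $h^2/t$. A few landmarks chosen at random cannot see such a change. For $p>1$, its effect on the stress comes mostly from pairs with $t$ of order $h$. An algorithm must therefore make many coupled discrete choices at small scales.

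\subsection*{Results}
We answer the question for every fixed rational $p\ge1$. The scheme is \emph{efficient} in the usual technical sense: $\varepsilon$ does not enter the exponent of the running time.

\begin{theor}[Informal statement of Theorem~\ref{thm:main}]
Let $D$ be rational with largest entry $\Delta$, and let $B\ge1$. A randomized algorithm finds a planar configuration with
\[
\St(y)\le(1+\varepsilon)\OPT+(\Delta/B)^p
\]
in time $f(p,\varepsilon)(nB)^{C_p}$, after rounding the input.
\end{theor}

For integer inputs, a nonzero optimum cannot be very small, and the additive term can be dropped.

\begin{cor}[Informal statement of Corollary~\ref{cor:integer}]
If the entries of $D$ are integers at most $\Delta$, a planar configuration of stress at most $(1+\varepsilon)\OPT$ can be found in randomized time $f(p,\varepsilon)(n\Delta)^{C_p}$.
\end{cor}

\begin{rem}
The running time is polynomial in $\Delta$ rather than in $\log\Delta$, as in the approximation schemes for entrywise low-rank approximation of~\cite{BBB19}. The function $f$ is computable but very large. We treat only dimension two, while the question in~\cite{ABH25} is posed for every fixed dimension.
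\end{rem}

\subsection*{Related work}
The closest result is the additive scheme of~\cite{ABH25}, which is based on correlation rounding. On the line, the problem is NP-hard~\cite{CD06}, and Dhamdhere~\cite{Dha04} gave an $O(\log n)$-approximation. For the maximum error, B\u{a}doiu~\cite{Bad03} obtained a constant factor in the rectilinear plane. B\u{a}doiu, Demaine, Hajiaghayi, and Indyk~\cite{BDHI06} obtained a constant factor in the Euclidean plane in quasi-polynomial time, for polynomially bounded spread. Guarantees with an additive term for the weighted Kamada--Kawai objective appear in~\cite{DHKLU21,BCHJL23}.

Very recently, Bhore, Dey, de Mesmay, and Newman~\cite{BDMN26} and Fan~\cite{Fan26} gave multiplicative schemes in fixed dimension for minimizing the \emph{number} of distances that are not matched exactly. Their algorithms rely on the exactly matched distances. In our problem every distance may be wrong.

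Several ideas below come from earlier work. Random hierarchical cuts, and the charging of pairs that are cut far above their own scale, are standard in geometric approximation~\cite{Aro98,CFS21}. Low-rank summaries of distant points go back to the fast multipole method~\cite{GR87}. Solving one part at a time against an enumerated summary of the rest is familiar from dense optimization problems~\cite{GGR98,FK99}. Finally, Huang, Jiradilok, and Mossel~\cite{HJM26} denoise distances in a random model by replacing a single landmark with an average over a dense cluster. We use that device with worst-case errors in Section~\ref{sec:near}.

\subsection*{Proof ideas}
Given any configuration $x$, we compute a new one whose expected stress is essentially $\OPT+O(\delta)(\OPT+\St(x))$. Logarithmically many rounds then suffice. The current configuration supplies a geometry that we can cut into a tree of boxes. For each box we keep a short list of placements of its points. The list contains a nearly best response to every relevant placement of the other points.

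\subsubsection*{Ingredient 1: fields}
The change in a squared distance is a bilinear form of rank six. Hence the cost that distant points impose on a box is described by one $6\times6$ matrix and a bounded number of further bits. We make the matrices almost increasing along each path of the tree, so that all of them together take $O(\log n)$ bits.

\subsubsection*{Ingredient 2: dense clusters as landmarks}
Close pairs that straddle a cut are rare, but they become expensive if the two sides are placed inconsistently. We pick the densest cluster, then the densest cluster away from it, then the densest cluster away from the line through these two. Every point off that line can be trilaterated from three clusters at least as dense as its own, and averaging over the clusters pays for its close pairs. The remaining points lie near the line, and in the plane that line meets the cut in only one place. We zoom in on that place and repeat. This gives a single chain of scales per cut, which again takes $O(\log n)$ bits.

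\subsubsection*{Algorithm outline}
\step{Lists}
Each box has polynomially many \emph{states}, which record what the rest of the instance asks of it. For each state we keep the best union of two placements from the lists of its children.

\step{Checkpoints}
Storing $f(\varepsilon)$ bits at every scale would put $\varepsilon$ into the exponent. We instead merge the fields of $K$ consecutive scales into one, whose index has a length independent of $K$. This requires the points of a box to stay together. So at each checkpoint we first remove the points for which staying is costly, and place them one by one.

\subsection*{Open questions}
\begin{enumerate}
\item Is there an efficient scheme for $p=2$ in three dimensions?
\item Can the running time of our scheme be made polynomial in $\log\Delta$?
\item Do the weighted stresses of Sammon and Kamada--Kawai have multiplicative schemes in the plane when $D$ is a metric?
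\end{enumerate}

\section{Setting and standing assumptions}

Fix a rational $p\ge1$. The constants $C,c$, and those implicit in $O(\cdot)$ and $\lesssim$, depend only on $p$. A subscript, as in $C_\theta$, indicates further dependence. We often use
\begin{equation}\label{eq:young}
|a+b|^p\le(1+\theta)|a|^p+C_\theta|b|^p\qquad(\theta>0).
\end{equation}
We write $B(m,r)$ for the closed disc with center $m$ and radius $r$. The next two assumptions are in force until Section~\ref{sec:main}.

\begin{assump}[Grid instance]
$N\ge n$ is a power of two, the entries of $D$ are integers in $[0,N]$, and $\Omega:=\{0,\dots,N\}^2$. A current configuration $x\in\Omega^n$ is given. Its residuals are $R_{ij}:=D_{ij}-|x_i-x_j|$.
\end{assump}

\begin{assump}[Order of parameters]\label{ass:par}
Let $0<\delta\le1/100$. We choose a small $\eta>0$, then large $\Lambda_0$ and $\Lambda$, then a large integer $K$, each in terms of $p$, $\delta$, and the earlier choices. In particular $2^K\ge\max\{\Lambda,1/\eta\}$. Finally, $N$ exceeds a threshold depending on all of these.
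\end{assump}

\begin{defi}[Labels and potentials]
A \emph{label} of $i$ is a new position $y_i\in\Omega$. For a labeling $y$ of a set $A$, let $\St_A(y)$ be the stress of the pairs inside $A$. A \emph{potential} is a family of functions $\kappa_i:\Omega\to[0,\infty]$. We write $\kappa(y):=\sum_i\kappa_i(y_i)$, summing over the domain of $y$.
\end{defi}

For labels $y_i,y_j$, define
\[
E(y_i,y_j):=|y_i-y_j|-|x_i-x_j|,\qquad
w(y_i,y_j):=|y_i-y_j|+|x_i-x_j|,\qquad Q:=Ew .
\]
The pair contributes $|E(y_i,y_j)-R_{ij}|^p$ to the stress. Expanding the squares gives
\begin{equation}\label{eq:bilinear}
Q(y_i,y_j)=\varphi(y_i)^\top J\varphi(y_j),\qquad
\varphi(y_i):=(1,\,x_i,\,y_i,\,|y_i|^2-|x_i|^2)\in\R^6,
\end{equation}
for a fixed symmetric matrix $J$. In this notation a label always carries its index.

\begin{rem}
We describe the algorithm in real arithmetic. Potentials and stresses need only be evaluated to within $N^{-O(1)}$, and the eigenspace in Lemma~\ref{lem:net} need only be approximate. Thus $O(\log N)$-bit arithmetic suffices.
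\end{rem}

\section{Basic definitions and approximation lemmas}

This section introduces the tree and the data attached to its nodes. The proofs of its three lemmas are in Appendix~\ref{app:aux}.

\subsection{Boxes, blocks, and checkpoints}
A \emph{box} $v$ is an axis-parallel rectangle whose sides have ratio at most $3$. Its \emph{size} $s_v$ is the square root of its area, so its diameter is less than $2s_v$. The root of the tree is $[0,N]^2$.

A \emph{split node} is cut perpendicular to a longest side, at a random position in the middle third which is specified in Section~\ref{sec:near}. Each cut uses fresh randomness. The two children $v_1,v_2$ are boxes with sizes in $[s_v/\sqrt3,\sqrt{2/3}\,s_v]$. We also write $v$ for the set of indices $i$ with $x_i$ in the box, assigning points on a cut to $v_1$.

Let $\ell_q:=2^{-Kq}N$. The root is the top of a \emph{block} of level $0$. Going down from the top of a block of level $q$, the first node with $s_v\le\ell_{q+1}$ is a \emph{checkpoint}, and it is the last node of the block on that path. It is a leaf if $\ell_{q+1}\le N^{-4}$. Otherwise it has one child $v^+$, with the same box, which is the top of a block of level $q+1$. All other nodes are split nodes.

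A path crosses a block in at most $4K$ splits. The tree has height $O(\log N)$ and $N^{O(1)}$ nodes.

\subsection{Successors and states}
A \emph{successor} of an invertible $6\times6$ matrix $M$ is a matrix $GM$, where $G\in10^{-4}\Z^{6\times6}$ has least singular value at least $1/400$.

\begin{lemma}[Successors]\label{lem:succ}
For every invertible $M$ and every seminorm $T$ on $\R^6$, there is a successor $M\oplus T$ of $M$ such that
\begin{equation}\label{eq:succ}
T(\varphi)^p\le|(M\oplus T)\varphi|^p\le4^pT(\varphi)^p+\tfrac1{100}|M\varphi|^p
\qquad(\varphi\in\R^6).
\end{equation}
Given $M$, a chain of $k$ consecutive successors ending at $M'$ can be encoded in $O(1+k+\log_+|\det M'/\det M|)$ bits.
\end{lemma}

A \emph{baseline} is an invertible matrix of norm at most $N^{20}$. If $M$ is a baseline and $T\le N^{10}|\cdot|$, then $M\oplus T$ is a baseline. Every seminorm that we use to update a baseline satisfies this bound. Let $M_\circ:=N^{-6}I$, so that $|M_\circ\varphi(y_i)|^p\le N^{-3}$ for every label.

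\begin{defi}[State]
A \emph{state} at a node $v$ of level $q$ is a tuple $(A,\kappa,M,m)$. Here $A\subseteq v$ is the set of \emph{active} points, $M$ is a baseline, and $\kappa$ is a potential on $A$ that is infinite outside the disc $\cD:=B(m,8\Lambda\ell_q)$. We put $P(y):=\sum_{i\in A}|M\varphi(y_i)|^p$.
\end{defi}

\subsection{Fields}
Let $v$ be a node of level $q$. Let $W_v$ be the set of points that lie in the top node of its block but not in $v$. Put
\[
r_i:=\sum_{j\in W_v}|R_{ij}|^p,\qquad
\rho_v:=\sum_{i\in v}r_i,\qquad
\eta_q:=\eta\ell_{q+1},\qquad
\widehat E:=\frac{Q}{\max\{w,\eta_q\}} .
\]
Then $|\widehat E|\le|E|$, and $\widehat E=E$ whenever $w\ge\eta_q$.

\begin{defi}[Field]
A \emph{field} at $v$ is given by labels $b_j$ and weights $\omega_j\in[0,2]$ for $j\in W_v$. For a labeling $y$ of $A\subseteq v$, set
\[
\Phi_i(y_i):=3r_i+\sum_{j\in W_v}\omega_j\Bigl(|\widehat E(y_i,b_j)-R_{ij}|^p-|R_{ij}|^p\Bigr),
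\qquad
\Phi(y):=\sum_{i\in A}\Phi_i(y_i)+3\sum_{i\in v\setminus A}r_i .
\]
\end{defi}

The constant terms ensure that $\Phi_i\ge r_i$ and $\Phi\ge\rho_v$.

\begin{lemma}[Approximation of fields]\label{lem:field}
For $L\ge1$ and $\theta\in(0,1)$ there is a finite index set, depending only on $p,L,\theta$, with the following property. Let $v$ be a node of level $q$ and diameter at most $L\eta_q$, and fix a disc of radius at most $L\eta_q$. To each invertible $M'$ and each index one can attach, in polynomial time, a finite potential $\widetilde\Phi$ on the labels in this disc. We call it an \emph{approximant}.

For every field $\Phi$ at $v$ and every baseline $M$, there are a baseline $M'$ succeeding $M$, an approximant attached to $M'$, and numbers $e_i\ge0$ with $\sum_{i\in v}e_i\le\theta\rho_v$, such that
\begin{equation}\label{eq:field}
\Phi_i\le\widetilde\Phi_i+e_i,
\qquad
\widetilde\Phi_i+|M'\varphi|^p\le(1+\theta)\Phi_i+e_i+\tfrac12|M\varphi|^p
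\end{equation}
for every $i\in v$ and every label in the disc.
\end{lemma}

We use two instances of this lemma.
\begin{itemize}
\item The \emph{fine} approximants of a state use its disc $\cD$, with $L=8\Lambda2^K/\eta$, $\theta=\delta/(100K)$, and $M=M_\circ$. For large $N$ there are $N^{O(1)}$ of them.
\item The \emph{coarse} approximants at a checkpoint use a disc of radius $8\Lambda\ell_{q+1}$, with $L=8\Lambda/\eta$ and $\theta=\delta/4$. Their index set does not depend on $K$. We choose $K$ so that it has at most $2^K$ elements.
\end{itemize}

The recursion ends with an additive scheme for bounded instances.

\begin{lemma}[Bounded instances]\label{lem:dense}
Let $\kappa$ be a potential on a set $A$ that is infinite outside a given disc of radius $\Lambda\sigma$. In time $C_{\delta,\Lambda}N^{O(1)}$ one can find a labeling $a$ of $A$ such that, for every labeling $y$,
\[
\St_A(a)+\kappa(a)\le\St_A(y)+\kappa(y)+\delta\Bigl(|A|^2\sigma^p+\sum_{i,j\in A}D_{ij}^p\Bigr).
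\]
\end{lemma}

\subsection{Budgets}
Errors will be charged to a \emph{reference} labeling $y$ of the active set $A\subseteq v$. For $i\in A$ and $j\in v$, let
\[
\beta_{ij}:=|R_{ij}|^p+|E(y_i,y_j)|^p\mathbf 1_{j\in A},
\qquad
\beta_i:=\sum_{j\in v}\beta_{ij}.
\]
The letter $S$ always denotes a number $2^k$ with $k\in\Z$. Put $\zeta_S(i,j):=0$ if $|x_i-x_j|>2S$, and otherwise
\[
\zeta_S(i,j):=
\begin{cases}
\min\{|Q(y_i,y_j)|/S,\ S\}^p+\beta_{ij}\mathbf 1_{|x_i-x_j|>S},&j\in A,\\
S^p,&j\notin A.
\end{cases}
\]
For active pairs these budgets can be summed over all scales:
\begin{equation}\label{eq:sum}
\sum_S\zeta_S(i,j)\lesssim\beta_{ij}\qquad(i,j\in A).
\end{equation}
Indeed, write $d=|x_i-x_j|$. If $|E|\le d$, then $|Q|\le3d|E|$, and we sum a geometric series over $S\ge d/2$. Otherwise $|Q|\le3E^2$, and $\sum_S\min\{|Q|/S,S\}^p\lesssim|Q|^{p/2}$. The budget of the cut at $v$ is
\[
\mathcal Z_v(y):=\sum_{i\in A,\,j\in v}\ \sum_{S\le4s_v}(S/s_v)^{1/4}\zeta_S(i,j).
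\]

\section{Cuts and near pairs}\label{sec:near}

Fix a split node $v$ of level $q$ and size $s$, and say that its cut is vertical. The \emph{zone} $Z$ consists of the $i\in v$ with $x_i$ within $\eta_q$ of the cut. A \emph{near pair} is a pair separated by the cut with $|x_i-x_j|\le\eta_q$. Both of its ends lie in $Z$. The aim of this section is to bound the cost of near pairs by potentials with short descriptions. The planarity of the problem enters here.

\subsection{Construction of the cut}
Let $\lambda_r:=2^{-(r+5)^2}$ for $r\ge-1$. Let $S_0$ be the power of two in $[2s,4s)$, and let $S_{r+1}:=\lambda_r^2S_r$. Let $r_*$ be the first index with $S_{r_*}\le\min\{1/4,\eta_q\}$.

Stage $r$ consists of a point $\bar x_r$, the interval $I_r$ of length $\lambda_{r-1}S_r/16$ centered at its abscissa, and a set $V_r\subseteq v$ of points within $S_r$ of $\bar x_r$. At stage $0$, the point $\bar x_0$ is the center of the box and $V_0=v$. Given stage $r<r_*$, write $\lambda=\lambda_r$ and $S=S_r$, and proceed as follows.
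\begin{enumerate}
\item The \emph{cluster} of $i\in V_r$ is $\{j\in V_r:|x_j-x_i|\le\lambda^9S\}$. Let $\mu(i)$ be its cardinality.
\item Let $o_1$ maximize $\mu$ on $V_r$. Let $o_2$ maximize $\mu$ among the points at distance at least $\lambda^4S$ from $x_{o_1}$. The \emph{axis} is the line through $x_{o_1}$ and $x_{o_2}$, or any line through $x_{o_1}$ if $o_2$ does not exist.
\item A point of $V_r$ is \emph{off-axis} if its distance from the axis is at least $\lambda^4S$. If there are such points, let $o_3$ maximize $\mu$ among them, and put $\mu_r:=\mu(o_3)$. Then $\mu(o_1)\ge\mu(o_2)\ge\mu_r$.
\item Divide $I_r$ into intervals of the length prescribed for $I_{r+1}$. Choose $I_{r+1}$ uniformly among those at distance at least $\lambda S$ from the abscissa of $x_{o_1}$.
\item Let $\bar x_{r+1}$ be the point of the axis whose abscissa is the midpoint of $I_{r+1}$. Put $V_{r+1}:=\{i\in V_r:|x_i-\bar x_{r+1}|\le S_{r+1}\}$.
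\end{enumerate}
If $V_r$ is empty, no interval is excluded. If it is empty or the axis is vertical, the ordinate of $\bar x_{r+1}$ is arbitrary. The cut is made at the midpoint $\xi$ of $I_{r_*}$.

Step (4) excludes at most a fraction $48\lambda_r/\lambda_{r-1}$ of the intervals, and these fractions sum to at most $1/8$. Hence, for every interval $I$ of length at least $S_{r_*}$,
\begin{equation}\label{eq:prob}
\Prob(\xi\in I\mid\text{stages }0,\dots,r)\lesssim|I|/|I_r| .
\end{equation}

\subsection{Certificates}
\begin{defi}[Certificate]
Let $(A,\kappa,M,m)$ be a state at $v$, and let $M_{-1}$ be a baseline chosen for a child of $v$. A \emph{certificate} is a sequence $(m_r,M_r)_{0\le r<k}$ with $k\le r_*+1$, where $m_r\in S_r\Z^2$, each $M_r$ is a successor of $M_{r-1}$, and
\[
|m_0-m|\le9\Lambda\ell_q,\qquad
|m_r-m_{r-1}|\le10S_{r-1},\qquad
\|M_rM_{-1}^{-1}\|\le(2^KS_0/S_r)^{C_0}.
\]
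Here $C_0$ is a large constant depending only on $p$.

A label $a_i$ is \emph{$r$-central} if $i\in V_r$, $r<k$, and $|a_i-m_{t}|\le5S_{t}$ for all $t\le r$. Every label is $(-1)$-central. Put $\cF_i(a_i):=|V_r|(10\lambda_r^{-2}S_r)^p$ if, for some $r$, we have $i\in Z\cap V_r$ and $a_i$ is $(r-1)$-central but not $r$-central. Otherwise put $\cF_i(a_i):=0$. The potential of the certificate is
\[
\Pi_i(a_i):=2^p\cF_i(a_i)+\mathbf 1_{i\in Z}\sum_{r\ge0:\ a_i\text{ is $r$-central}}|M_r\varphi(a_i)|^p .
\]
\end{defi}

By Lemma~\ref{lem:succ}, the entries up to index $r$ can be encoded in
\begin{equation}\label{eq:bits}
O\bigl(K+\log(S_0/S_r)\bigr)\text{ bits.}
\end{equation}

For labelings $b$ of $A\cap v_1$ and $a$ of $A\cap v_2$, define
\[
\widehat\St(a,b):=\sum_{i,j}|\widehat E(a_i,b_j)-R_{ij}|^p,\qquad
\Gamma(a,b):=\sum_{(i,j)\text{ near}}\min\{|E(a_i,b_j)|,S_0\}^p,
\]
where $i\in A\cap v_2$ and $j\in A\cap v_1$. Put $\rho_\times:=\sum_{i\in v_2,j\in v_1}|R_{ij}|^p$.

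\begin{prop}[Certificates pay for near pairs]\label{prop:near}
Let $y$ be a labeling of $A$ in $\cD$, with restrictions $y^1,y^2$ to the children. For every outcome of the cut there are a baseline succeeding $M$ and a certificate for $v_1$, with potentials $P^1$ and $\Pi^1$, for which the following holds. For every labeling $b$ of $A\cap v_1$ in $\cD$, there are a baseline succeeding $M$ and a certificate for $v_2$, with potentials $P^2$ and $\Pi^2$, such that for all $a$,
\[
2^p\Gamma(a,b)+\sum_{k=1}^2\bigl(2\Pi^k(y^k)+P^k(y^k)\bigr)
\le
\Pi^1(b)+\Pi^2(a)+P(y)+\delta\bigl(\widehat\St(y^2,b)+\rho_\times\bigr)+\gamma .
\]
Here $\gamma$ does not depend on $a$ or $b$, and $\E\gamma\lesssim\eta^{1/2}\mathcal Z_v(y)$.
\end{prop}

The proof uses two geometric facts. The \emph{generation} of a near pair is the largest $r$ such that both ends lie in $V_r$. It is less than $r_*$, because distinct grid points are at distance at least one.

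\begin{lemma}[Close pairs are off-axis]\label{lem:offaxis}
If a near pair has generation $r$ and $|x_i-x_j|\le\lambda_r^9S_r$, then both ends are off-axis at stage $r$.
\end{lemma}

\begin{proof}
Write $\lambda=\lambda_r$ and $S=S_r$. Suppose that $x_i$ is within $\lambda^4S$ of its projection $x'$ on the axis. The abscissa of $x'$ is then within $2\lambda^4S$ of $\xi$, and so at least $\lambda S/2$ from that of $x_{o_1}$. Since $|x'-x_{o_1}|\le2S$, lengths along the axis are at most $4/\lambda$ times their horizontal projections. Therefore
\[
|x'-\bar x_{r+1}|\le\frac4\lambda\Bigl(2\lambda^4S+\frac{\lambda S_{r+1}}{32}\Bigr)\le\frac{S_{r+1}}4 .
\]
It follows that $i,j\in V_{r+1}$, a contradiction.
\end{proof}

\begin{lemma}[Trilateration]\label{lem:tri}
Let $g_1,g_2,g_3$ be labels of members of the clusters of $o_1,o_2,o_3$ at stage $r$. If $|a_i-b_j|\le10S_r$, then
\[
|E(a_i,b_j)|\lesssim\frac{\nu}{\lambda_r^{16}S_r},
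\qquad
\nu:=\sum_{t}\bigl(|Q(a_i,g_t)|+|Q(b_j,g_t)|\bigr)+\sum_{t<t'}|Q(g_t,g_{t'})| .
\]
\end{lemma}

\begin{proof}
Scale so that $S_r=1$. Let $x'_1,x'_2,x'_3$ be the current positions of the three members. Form the $2\times2$ matrices $X=(x_2'-x_1',\,x_3'-x_1')$ and $Y=(g_2-g_1,\,g_3-g_1)$. The choice of $o_2$ and $o_3$ gives $|\det X|\ge\lambda_r^8-8\lambda_r^9$, so $\|X^{-1}\|\lesssim\lambda_r^{-8}$. By polarization,
\[
\|Y^\top Y-X^\top X\|\lesssim\nu,\qquad
|Y^\top(a_i-b_j)-X^\top(x_i-x_j)|\lesssim\nu .
\]
Thus $G=YX^{-1}$ satisfies $\|G^\top G-I\|\lesssim\lambda_r^{-16}\nu$ and $|G^\top(a_i-b_j)-(x_i-x_j)|\lesssim\lambda_r^{-8}\nu$. Since $G$ is square, both singular values of $G^\top$ are within $\|G^\top G-I\|$ of one. The claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:near}]
Put $A_r:=A\cap V_r$ and $B_r:=\sum_{i\in A_r,j\in V_r}\zeta_{S_r}(i,j)$.

\step{Centers}
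If $A_r\ne\emptyset$, choose $l\in A_r$ so that $O_r:=\{i\in A_r:|y_i-y_l|>4S_r\}$ is smallest, and round $y_l$ to $m_r\in S_r\Z^2$. A pair in $A_r$ with $|y_i-y_j|>4S_r$ has $Q\ge S_r^2$. Hence, with $k_r:=|O_r|+|V_r\setminus A|$,
\begin{equation}\label{eq:outliers}
|O_r||V_r|S_r^p\le|A_r|k_rS_r^p\le B_r .
\end{equation}
Both certificates use these centers. They stop before the first $r$ for which $A_r=\emptyset$ or $|m_r-m_{r-1}|>10S_{r-1}$. In the latter case no label could have been $r$-central. Thus, if $i\in A_r$ and $y_i$ is $(r-1)$-central but not $r$-central, then $i\in O_r$.

\step{A bound on $\Gamma$}
Let $H_r:=C\lambda_r^{-16p}$ with $C$ large. For labelings $a',b'$ of subsets of $A$, define a seminorm and a sum by
\[
T_r[b'](\varphi)^p:=\frac{H_r}{S_r^p}\sum_{j:\ b'_j\text{ $r$-central}}|\varphi^\top J\varphi(b'_j)|^p,
\qquad
\cT(a',b'):=\sum_{r\ge0}\ \sum_{i\in Z:\ a'_i\text{ $r$-central}}T_r[b'](\varphi(a'_i))^p .
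\]
Two $r$-central labels have $|Q|\le100S_r^2$. Therefore
\begin{equation}\label{eq:central}
\sum_{y_i,y_j\text{ $r$-central}}|Q(y_i,y_j)|^p\lesssim S_r^pB_r .
\end{equation}
We claim that
\begin{equation}\label{eq:Gamma}
\Gamma(a,b)\le\cF(a)+\cF(b)+\cT(a,b|_Z)+\cT(a,y)+\cT(b,y)+\gamma_0,
\end{equation}
where
\[
\gamma_0:=C\sum_r\sum_{i\in Z\cap A_r}\Bigl(\frac{H_rB_r}{\mu_r}\mathbf 1_{i\text{ off-axis at stage }r}+k_rS_r^p\Bigr).
\]

Consider a near pair of generation $r$. Suppose first that its labels are not both $r$-central. Let $t\le r$ be the first index at which one of them fails. Its term in $\Gamma$ is at most $S_0^p$ if $t=0$, and at most $(10S_{t-1})^p$ otherwise. The failing end has at most $|V_t|$ such partners, so $\cF$ pays for these pairs.

Suppose next that both labels are $r$-central and $|x_i-x_j|>\lambda_r^9S_r$. Then $|E|\le|Q|/(\lambda_r^9S_r)$, so $\cT(a,b|_Z)$ pays for these pairs.

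For the remaining pairs of generation $r$, Lemma~\ref{lem:offaxis} shows that both ends are off-axis. Each point therefore belongs to at most $\mu_r$ of them. There are two cases.
\begin{itemize}
\item Each of the three clusters has at least $\mu_r/2$ active members whose reference labels are $r$-central. Average the $p$-th power of Lemma~\ref{lem:tri} over independent uniform choices of these members. By \eqref{eq:central},
\[
|E(a_i,b_j)|^p\le\frac{T_r[y](\varphi(a_i))^p+T_r[y](\varphi(b_j))^p}{\mu_r}+\frac{CH_rB_r}{\mu_r^2}.
\]
The sum over pairs is covered by $\cT(a,y)+\cT(b,y)$ and the first part of $\gamma_0$.
\item Some cluster has fewer such members. Each of its other members is inactive or lies in $O_t$ for some $t\le r$, so $\mu_r\le2\sum_{t\le r}k_t$. The pairs then contribute at most
\[
|Z\cap A_r|\,\mu_r(10S_r)^p\lesssim\sum_{t\le r}|Z\cap A_t|\,k_tS_r^p .
\]
Summing over $r\ge t$ gives the second part of $\gamma_0$.
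\end{itemize}
This proves \eqref{eq:Gamma}.

\step{Baselines}
The baseline of $v_1$ is $M\oplus T_*$, where
\[
T_*(\varphi)^p:=(2^{6K}s)^{-p}\sum_{l\in A}|\varphi^\top J\varphi(y_l)|^p .
\]
For $v_2$ we add the labels of $b$ to this sum. All these labels lie in $\cD$, and $s>\ell_{q+1}$, so $w\lesssim2^{2K}s$ for any two of them. Hence $|Q|/s\lesssim2^{2K}|\widehat E|$ and $|Q|/s\lesssim2^{4K}\min\{|Q|/S_0,S_0\}$. By \eqref{eq:succ},
\begin{equation}\label{eq:base}
P^1(y^1)+P^2(y^2)\le\tfrac1{100}P(y)+C2^{-K}\bigl(B_0+\widehat\St(y^2,b)+\rho_\times\bigr).
\end{equation}

\step{Matrices of the certificates}
Starting from these baselines, put
\[
M_r^1:=M_{r-1}^1\oplus40\,T_r[y],\qquad
M_r^2:=M_{r-1}^2\oplus2\bigl(T_r[y]^p+T_r[b|_Z]^p\bigr)^{1/p}.
\]
Each new seminorm is at most $C2^{6K}H_r^{1/p}(s/S_r)$ times the corresponding $T_*$. Also $\lambda_r^{-1}\le S_0/S_r$ for $r\ge1$. So the norm bound in the definition of a certificate holds. The lower bound in \eqref{eq:succ} gives
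\[
\Pi^1(b)\ge2^p\cF(b)+40^p\cT(b,y),\qquad
\Pi^2(a)\ge2^p\bigl(\cF(a)+\cT(a,y)+\cT(a,b|_Z)\bigr).
\]
Now iterate the upper bound in \eqref{eq:succ}, using that an $r$-central label is $t$-central for all $t\le r$. This gives
\[
\Pi^1(y^1)+\Pi^2(y^2)\le2^p\cF(y)+C\cT(y,y)+2\cdot8^p\,\cT(y^2,b|_Z)+\tfrac1{99}\bigl(P^1(y^1)+P^2(y^2)\bigr).
\]
By the symmetry of $Q$, we have $\cT(y^2,b|_Z)\le\cT(b,y)$. Moreover $40^p\ge2^p+4\cdot8^p$. Together with \eqref{eq:Gamma} and \eqref{eq:base}, this proves the stated inequality for large $K$, with
\[
\gamma:=C\bigl(\cF(y)+\cT(y,y)+\gamma_0+2^{-K}B_0\bigr).
\]

\step{Expected cost}
We have $2^{-K}B_0\le\eta\,\mathcal Z_v(y)$. The rest of $\gamma$ is at most a sum $\sum_r\sum_{i\in Z}g_{i,r}$, where the numbers $g_{i,r}\ge0$ are determined by stages $0,\dots,r$ and
\[
\sum_{i\in v}g_{i,r}\le\lambda_r^{-C}B_r .
\]
This follows from \eqref{eq:outliers} and \eqref{eq:central}, and from the fact that there are $O(\lambda_r^{-18}\mu_r)$ off-axis points. To see the latter, cover $B(\bar x_r,S_r)$ by squares of diameter $\lambda_r^9S_r$.

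By \eqref{eq:prob}, the conditional probability that $i\in Z$ is at most
\[
\min\{1,\ C\eta s/(\lambda_rS_r)\}\lesssim\lambda_r^{-1}(\eta s/S_r)^{1/2}.
\]
A point of $V_r$ lies within $2S_r$ of the cut. So \eqref{eq:prob} at stage $0$ gives $\E B_r\lesssim(S_r/s)\sum_{i\in A,j\in v}\zeta_{S_r}(i,j)$. Finally, $\lambda_r^{-C}(S_r/s)^{1/4}$ is bounded, because $\log(1/\lambda_r)$ is quadratic in $r$ and $\log(S_0/S_r)$ is cubic. Summing over $r$ gives $\E\gamma\lesssim\eta^{1/2}\mathcal Z_v(y)$.
\end{proof}

\section{States and lists}\label{sec:alg}

We now describe one round of the algorithm. It draws the tree, generates the \emph{admissible} states from the root downward, and then builds a list $\cL(v)$ of partial labelings from the leaves upward. Every list contains the empty labeling. The only admissible state at the root is $([n],0,M_\circ,0)$.

\subsection{Split nodes}
An admissible state $(A,\kappa,M,m)$ at $v$ generates the states $(A\cap v_k,\kappa+\Pi,M',m)$ at $v_k$. Here $M'$ is any baseline succeeding $M$, and $\Pi$ is the potential of any certificate starting from $M'$.

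For each admissible state at $v$ and each fine approximant $\widetilde\Phi$, consider the unions of a member of $\cL(v_1)$ and a member of $\cL(v_2)$ that have domain $A$. Add to $\cL(v)$ one that minimizes $\St_A+\kappa+\widetilde\Phi$, if there is any.

\subsection{Checkpoints}
Let $v$ be a checkpoint of level $q$, and write $\ell=\ell_{q+1}$. For each admissible state, enumerate a fine approximant, a power of two $\sigma\in[8\ell,8N]$, and a point $m'\in\frac\sigma2\Z^2$ with $|m'|\le10N$. Put $\cD':=B(m',\Lambda\sigma)$. Try both of the following modes.
\begin{itemize}
\item \emph{Terminal mode.} Put $M':=0$, and let $\psi$ be $\kappa$ plus the fine approximant.
\item \emph{Continuing mode.} This is allowed if $v$ is not a leaf, $\sigma=8\ell$, and $|m'-m|\le9\Lambda\ell_q$. Enumerate a baseline $M'$ succeeding $M$, and a coarse approximant on $\cD'$ attached to it. Let $\psi$ be $\kappa$ plus the coarse approximant on $\cD'$, and $\kappa$ plus the fine approximant elsewhere.
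\end{itemize}
In both modes $\psi$ is infinite wherever $\kappa$ is. Let $\bar n\ge1$ be the least power of two with $\bar n\ge|A|$, and put $u:=\bar n\sigma^p$. Call $i\in A$ \emph{cheap} if it has a label $y_i^\circ\in B(m',\Lambda_0\sigma)$ with
\begin{equation}\label{eq:cheap}
\psi_i(y_i^\circ)+|M'\varphi(y_i^\circ)|^p+\sum_{j\in v}|R_{ij}|^p\le\Lambda_0^pu .
\end{equation}
Let $A'$ be the set of cheap points, and let $F:=A\setminus A'$. Define
\begin{align*}
U(a)&:=(1+\delta)\Bigl(\sum_{i\in F,j\in A'}\bigl||a_i-m'|-D_{ij}\bigr|^p+\sum_{\{i,j\}\subseteq F}D_{ij}^p\Bigr)+C_\delta|F|\sum_{i\in F}|a_i-m'|^p,\\
V(a)&:=C_\delta|F|\sum_{j\in A'}|a_j-m'|^p .
\end{align*}
By \eqref{eq:young}, the constant $C_\delta$ can be fixed so that every labeling satisfies
\begin{equation}\label{eq:separate}
\St_A(a)\le\St_{A'}(a)+U(a)+V(a).
\end{equation}

Label $F$ by minimizing $\psi+U$, which can be done one point at a time. In terminal mode, label $A'$ by Lemma~\ref{lem:dense}, with the potential $\psi+V$ restricted to $\cD'$. In continuing mode, enumerate a baseline $M''$ succeeding $M'$. Let $\kappa'_i:=\psi_i+|M''\varphi|^p$ on $\cD'$, and $\kappa'_i:=\infty$ elsewhere. Declare $(A',\kappa',M'',m')$ admissible at $v^+$, and label $A'$ by a member of $\cL(v^+)$ with domain $A'$ that minimizes $\St_{A'}+\kappa'$. Add every labeling of $A$ obtained in this way to $\cL(v)$.

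\begin{prop}[Running time]\label{prop:count}
Every node has $N^{O(1)}$ admissible states, and one round takes time $N^{O(1)}$. The exponents depend only on $p$.
\end{prop}

\begin{proof}
The activity and the potential of a point $i\in v$ are updated without reference to the other active points, except through $\bar n$. A state at $v$ is therefore determined by the following data along the path from the root.

\step{Baselines}
They form a chain of $O(\log N)$ successors starting at $M_\circ$, with norms at most $N^{20}$. By Lemma~\ref{lem:succ} they take $O(\log N)$ bits.

\step{Checkpoints}
There are $O(\log N/K)$ of them. Each needs $O(K)$ bits for $m'$ and the coarse index. The numbers $\bar n$ are nonincreasing powers of two and take $O(\log N)$ bits in total.

\step{Certificates}
Let $z$ be a split ancestor of level $q$, and let $d_z$ be the distance from the box $v$ to its cut line. Call $z$ \emph{relevant} if $d_z\le\eta_q$. Entry $r$ of its certificate affects a point of $v$ only if $z$ is relevant and $d_z\le2S_r$.

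Sort the split ancestors into four classes, according to whether the cut is to the left of, to the right of, above, or below $v$. If $z'$ is the next ancestor below $z$ in the same class, then $d_z\ge s_{z'}/3$, because $z'$ is cut in its middle third. If $z$ is relevant, this gives $s_{z'}\le3\ell_{q+1}$. So each class has $O(1)$ relevant members in each block.

By \eqref{eq:bits}, the part of the certificate of $z$ that affects $v$ takes $O(K+\log(s_z/s_{z'}))$ bits. The last member of a class takes $O(\log N)$ bits. The logarithms telescope, and the total is $O(\log N)$.

\medskip
The same encodings show that each state has $N^{O(1)}$ transitions. We can thus generate all admissible states, discarding duplicates at each node. A list receives at most one member for each state and each enumerated choice. It has size $N^{O(1)}$, whatever the sizes of the lists below it.
\end{proof}

\section{One round of improvement}

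We show by induction that every list contains nearly best responses. Let $\tau_v:=\delta(8-k/K)\in[4\delta,8\delta]$, where $k$ is the number of splits between $v$ and the top of its block. Fix a bound $h=O(\log N)$ on the height of the tree, and let $h_v:=h+1-\operatorname{depth}(v)$. For a labeling $y$ of $A\subseteq v$, define the \emph{reserve}
\[
\Res_v(y):=C_1\delta\Bigl(\sum_{i\in A}\beta_i+\sum_{i,j\in v}|R_{ij}|^p\Bigr)
+\delta\sum_{i\in A,\,j\in v}\sum_S\bigl(2-(S/s_v)^{1/4}\bigr)_+\zeta_S(i,j)
+\frac{h_v|v|}{N^2},
\]
where $C_1$ is a large constant depending only on $p$.

\begin{prop}[Nearly best responses]\label{prop:main}
Condition on the cuts above a node $v$. Let $(A,\kappa,M,m)$ be admissible at $v$, let $\Phi$ be a field with weights at most $2/(1+\tau_v)$, and let $y$ be a labeling of $A$ with $\kappa(y)<\infty$. Then
\[
\E\min_a\bigl[\St_A(a)+\kappa(a)+\Phi(a)\bigr]
\le\St_A(y)+(1+\delta)\kappa(y)+(1+\tau_v)\Phi(y)+P(y)+\Res_v(y),
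\]
where $a$ ranges over the members of $\cL(v)$ with domain $A$.
\end{prop}

The statement is trivial if $A=\emptyset$. We use induction on $h_v$ and treat the two kinds of nodes separately. Leaves are covered by the second case, where they need no induction hypothesis.

\subsection{Split nodes}
\begin{proof}[Proof of Proposition~\ref{prop:main} at a split node]
Let $\theta=\delta/(100K)$, and let $\tau=\tau_v-100\theta$ be the parameter of the children. Let $\Phi^+=(1+\theta)\Phi-3\theta\rho_v$ be the field obtained by multiplying all weights by $1+\theta$.

\step{Pruning}
Use the fine approximant of $\Phi$ from Lemma~\ref{lem:field}. By \eqref{eq:field}, for every union $a\cup b$ considered by the algorithm, the minimum in the proposition is at most
\begin{equation}\label{eq:prune}
(\St_A+\kappa+\Phi^+)(a\cup b)+5\theta\rho_v+|v|N^{-3}.
\end{equation}

\step{Two successive responses}
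Condition on the cut at $v$, and take the baselines and certificates of Proposition~\ref{prop:near}. Apply the induction hypothesis at $v_1$ with reference $y^1$. The field consists of $\Phi^+$ together with the labels $y^2$, each of weight $1+10\delta$. Inactive points of $v_2$ get weight zero. Let $b$ be the minimizer. It has finite potential, so it lies in $\cD$.

The labeling $b$ is independent of the cuts in the subtree of $v_2$. Conditionally on $b$, apply the hypothesis at $v_2$ with reference $y^2$. The field now consists of $\Phi^+$ together with the labels $b$, each of weight one. Let $a$ be the minimizer. In both applications all weights are at most $2/(1+\tau)$.

Put
\[
\mathcal B_k:=\St(y^k)+(1+\delta)\kappa(y^k)+(1+\tau)\Phi^+(y^k)+\Res_{v_k}(y^k),
\]
where $\St$ and $\Phi^+$ are restricted to $v_k$. The constant terms of the new parts of the fields lie in $[0,3\rho_\times]$. So the following inequalities hold in expectation:
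\begin{align*}
(\St+\kappa+\Phi^++\Pi^1)(b)+(1+10\delta)\widehat\St(y^2,b)
&\le\mathcal B_1+(2\Pi^1+P^1)(y^1)+(1+C\delta)\widehat\St(y^2,y^1)+C\delta\rho_\times,\\
(\St+\kappa+\Phi^++\Pi^2)(a)+\widehat\St(a,b)
&\le\mathcal B_2+(2\Pi^2+P^2)(y^2)+(1+8\delta)\widehat\St(y^2,b)+C\delta\rho_\times .
\end{align*}

Let $\St_\times$ be the stress of the active pairs separated by the cut, and let $\beta_{\rm near}$ be the sum of $\beta_{ij}$ over the active near pairs. If a separated pair has $\widehat E\ne E$, then $w<\eta_q$, so the pair is near and $|E|\le S_0$. Hence
\[
\St_\times(a\cup b)\le\widehat\St(a,b)+2^p\Gamma(a,b)+2^p\beta_{\rm near},
\qquad
\widehat\St(y^2,y^1)\le\St_\times(y)+2^p\beta_{\rm near}.
\]
Add the two induction inequalities to the inequality of Proposition~\ref{prop:near}. The certificate terms cancel. The term $\widehat\St(y^2,b)$ has coefficient $1+10\delta$ on the left and $1+9\delta$ on the right, so it can be dropped. We obtain, in expectation,
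\begin{equation}\label{eq:merged}
(\St_A+\kappa+\Phi^+)(a\cup b)
\le\mathcal B_1+\mathcal B_2+\St_\times(y)+P(y)+C\delta\bigl(\St_\times(y)+\rho_\times\bigr)+\gamma+C\beta_{\rm near}.
\end{equation}

\step{Charging the errors}
By \eqref{eq:prob}, a pair at distance $d$ is near with probability at most $C(d/s_v)\mathbf 1_{d\le\eta s_v}\lesssim(\eta d/s_v)^{1/2}$. Hence $\E\beta_{\rm near}\lesssim\eta^{1/2}\mathcal Z_v(y)$, and the same bound holds for $\E\gamma$.

Separated pairs appear in neither child's reserve, and the children have size at most $\sqrt{2/3}\,s_v$. So, for every cut,
\[
\Res_v(y)-\Res_{v_1}(y^1)-\Res_{v_2}(y^2)
\ge2^{-p}C_1\delta\bigl(\St_\times(y)+\rho_\times\bigr)+\frac\delta{20}\mathcal Z_v(y)+\frac{|v|}{N^2}.
\]
If $C_1$ is large and $\eta\le c\delta^2$, this pays for the errors in \eqref{eq:merged} and the last term of \eqref{eq:prune}. Finally, $\rho_v\le\Phi(y)$ gives $(1+\tau)\Phi^+(y)+5\theta\rho_v\le(1+\tau_v)\Phi(y)$.
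\end{proof}

\subsection{Checkpoints}
\begin{proof}[Proof of Proposition~\ref{prop:main} at a checkpoint]
We exhibit one successful choice among those that the algorithm enumerates.

\step{Choice of scale and mode}
Let $\sigma_0^p:=|A|^{-2}\sum_{i,j\in A}|y_i-y_j|^p$, and let $\sigma$ be the least power of two with $\sigma\ge\max\{2\sigma_0,8\ell\}$. Some $l\in A$ has $\sum_i|y_i-y_l|^p\le|A|\sigma_0^p$. Round $y_l$ to $m'\in\frac\sigma2\Z^2$. Then
\begin{equation}\label{eq:moment}
\sum_{i\in A}|y_i-m'|^p\le|A|\sigma^p\le u .
\end{equation}
In particular, $A_{\rm core}:=\{j\in A:|y_j-m'|\le2\sigma\}$ contains at least half of $A$. The box has diameter at most $2\ell\le\sigma/4$.

Use the continuing mode if $\sigma_0\le4\ell$ and $v$ is not a leaf. Otherwise use the terminal mode, in which case
\begin{equation}\label{eq:terminal}
|A|^2\sigma^p+\sum_{i,j\in A}D_{ij}^p\le C\sum_{i\in A}\beta_i+\frac{|v|}{2N^2}.
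\end{equation}
Indeed, if $\sigma_0>4\ell$, Minkowski's inequality gives $\sum_{i,j\in A}|E(y_i,y_j)|^p\ge|A|^2(\sigma_0/2)^p$, while $\sigma\le4\sigma_0$ and $D_{ij}\le|R_{ij}|+\sigma$. In the remaining case $v$ is a leaf, so $\sigma\le8N^{-4}$ and $D=R$ inside $v$.

Take the approximants of $\Phi$ given by Lemma~\ref{lem:field}, and let $e_i$ be the sum of their errors. Then $\sum_ie_i\le\delta\rho_v/2$. With $\pi_i:=|M'\varphi(y_i)|^p\mathbf 1_{y_i\in\cD'}$, we have
\begin{equation}\label{eq:psi}
\begin{aligned}
\kappa_i+\Phi_i&\le\psi_i+e_i,\\
\psi_i(y_i)+\pi_i&\le\kappa_i(y_i)+(1+\tfrac\delta4)\Phi_i(y_i)+e_i+\tfrac12|M\varphi(y_i)|^p+N^{-3}.
\end{aligned}
\end{equation}

\step{Removed points have large budgets}
Let $i\in F$. If $|y_i-m'|\le\Lambda_0\sigma$, then \eqref{eq:cheap} fails at $y_i$. Otherwise $E(y_i,y_j)\ge\Lambda_0\sigma/2$ for all $j\in A_{\rm core}$. In both cases,
\begin{equation}\label{eq:expensive}
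u\le C\Lambda_0^{-p}\bigl(\psi_i(y_i)+\pi_i+\beta_i\bigr).
\end{equation}
Also, \eqref{eq:young} and \eqref{eq:moment} give the following converse of \eqref{eq:separate}:
\begin{equation}\label{eq:converse}
\St_{A'}(y)+U(y)\le\St_A(y)+C\delta\sum_{i\in F}\beta_i+C_\delta|F|u .
\end{equation}

\step{The labeling of the cheap points}
Let $a$ be the labeling produced by the algorithm. For every labeling $y'$ of $A'$ in $\cD'$,
\begin{equation}\label{eq:inner}
\E\bigl[(\St_{A'}+\psi+V)(a|_{A'})\bigr]
\le\St_{A'}(y')+(1+\delta)\psi(y')+\sum_{i\in A'}|M'\varphi(y'_i)|^p+CV(y')+\Res'(y').
\end{equation}
In terminal mode this is Lemma~\ref{lem:dense}, where $\Res'$ is the constant equal to $\delta$ times the left side of \eqref{eq:terminal}. In continuing mode, put $\Res':=\Res_{v^+}$. Each term of $V$ equals $T(\varphi(a_j))^p$ for a single seminorm $T$. Choose $M'':=M'\oplus T$. Then \eqref{eq:inner} follows from \eqref{eq:succ} and the induction hypothesis at $v^+$, where the field is zero.

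\step{Moving the cheap outliers}
Let $A_{\rm out}:=\{i\in A':y_i\notin\cD'\}$. Put $y'_i:=y_i^\circ$ on $A_{\rm out}$, and $y'_i:=y_i$ on the rest of $A'$. Then $\sum_{j\in A'}|y'_j-m'|^p\le u$. A cheap point has $\sum_{j\in A}D_{ij}^p\lesssim\Lambda_0^pu$. By these bounds, \eqref{eq:cheap}, and \eqref{eq:sum}, the terms on the right of \eqref{eq:inner} that depend on a moved label sum to at most $C_\delta\Lambda_0^pu|A_{\rm out}|$.

On the other hand, fix $i\in A_{\rm out}$. Every $j\in A_{\rm core}$ lies in $F$ or in $A'\setminus A_{\rm out}$, and it satisfies $|y_i-y_j|\ge\Lambda\sigma/2$. Therefore
\[
\sum_{j\in A'\setminus A_{\rm out}}\bigl||y_i-y_j|-D_{ij}\bigr|^p+|F|\,|y_i-m'|^p\ge c\Lambda^pu-C\Lambda_0^pu .
\]
For large $\Lambda$, the new terms are thus paid for by the old stress of the moved points, plus at most $|F|u$. All other terms are unchanged. Hence the right side of \eqref{eq:inner} is at most
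\begin{equation}\label{eq:moved}
\St_{A'}(y)+\sum_{i\in A'}\bigl((1+\delta)\psi_i(y_i)+\pi_i\bigr)+C_\delta|F|u+\Res'(y|_{A'}).
\end{equation}

\step{Charging the errors}
For large $C_1$, both modes satisfy
\[
\Res'(y|_{A'})\le\Res_v(y)-\tfrac12C_1\delta\sum_{i\in F}\beta_i+C|F|u-\frac{|v|}{2N^2}.
\]
In terminal mode this follows from \eqref{eq:terminal}. In continuing mode, the terms $\beta_i$ with $i\in F$ leave the reserve, and each pair in $A'\times F$ adds $O(s_v^p)$ to it.

The labels on $F$ minimize $\psi+U$, so they do at least as well as $y$. Combine this with \eqref{eq:separate}, \eqref{eq:converse}, and \eqref{eq:moved}. The total error $C_\delta|F|u$ has a constant that does not depend on $\Lambda_0$ or $\Lambda$. So \eqref{eq:expensive} absorbs it when $\Lambda_0$ is large, and
\[
\E\bigl[\St_A(a)+\psi(a)\bigr]
\le\St_A(y)+(1+\delta)\sum_{i\in A}\bigl(\psi_i(y_i)+\pi_i\bigr)+\Res_v(y)-\frac{|v|}{2N^2}.
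\]
Now apply \eqref{eq:psi} and $\rho_v\le\Phi(y)$. The resulting coefficient of $\Phi(y)$ is at most $(1+\delta)(1+\delta/4)+(2+\delta)\delta/2\le1+\tau_v$. That of $P(y)$ is at most one.
\end{proof}

\section{Iteration and the main theorem}\label{sec:main}

It remains to round the input to a grid and to repeat the improvement.

\begin{theor}\label{thm:main}
For every rational $p\ge1$ there are a constant $C_p$, a computable function $f(p,\cdot)$, and a randomized algorithm with the following property. The input is a rational dissimilarity matrix $D$ with largest entry $\Delta$, a rational $\varepsilon\in(0,1)$, and an integer $B\ge1$. With probability at least $2/3$, the algorithm returns $y\in(\mathbb Q^2)^n$ with
\[
\St(y)\le(1+\varepsilon)\OPT+(\Delta/B)^p .
\]
Its running time is $f(p,\varepsilon)(nB)^{C_p}$ plus a fixed polynomial in the input length.
\end{theor}

\begin{proof}
We may assume that $\Delta>0$. Rescale so that $\Delta=C_\varepsilon n^2B$, with $C_\varepsilon$ a large integer, and round the entries to integers. Since $\OPT\le n^2\Delta^p$, an optimal configuration has diameter at most $2n^2\Delta$. Let $\delta:=c\varepsilon$. Let $N$ be the least power of two above $4n^2\Delta$ and the threshold of Assumption~\ref{ass:par}. Translating an optimal configuration into $[0,N]^2$ and rounding it to $\Omega$ changes $\St^{1/p}$ by $O(n^2)$. Rounding $D$ changes $\St^{1/p}$ by $O(n^2)$ for every configuration.

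Let $y$ be optimal in $\Omega^n$ for the rounded instance, with stress $\OPT_\Omega$. Given $x\in\Omega^n$, run one round, and let $x'$ be the best labeling of $[n]$ in the list of the root. At the root all points are active, $\kappa$ and $\Phi$ vanish, and $\sum_i\beta_i\lesssim\St(x)+\St(y)$. Proposition~\ref{prop:main} and \eqref{eq:sum} give
\[
\E\St(x')\le\OPT_\Omega+C\delta\bigl(\OPT_\Omega+\St(x)\bigr)+2 .
\]
Start from $x=0$. After $O(\log N)$ rounds, the expected stress is at most $(1+C\delta)\OPT_\Omega+C$. Markov's inequality, applied to the excess over $\OPT_\Omega$, gives a bound of the same form with probability at least $2/3$.

Undo the rounding and use \eqref{eq:young}. The stress is at most $(1+\varepsilon)\OPT+C'_\varepsilon n^{2p}$, and the last term is at most $(\Delta/B)^p$ when $C_\varepsilon$ is large. By Proposition~\ref{prop:count}, the time is $N^{O(1)}$. Since $N$ is at most a computable function of $p$ and $\varepsilon$ times $n^4B$, the theorem follows.
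\end{proof}

\begin{cor}\label{cor:integer}
Suppose that the entries of $D$ are integers in $[0,\Delta]$, where $\Delta\ge1$. After enlarging $f$ and $C_p$, one can find a planar configuration of stress at most $(1+\varepsilon)\OPT$ with probability at least $2/3$, in time $f(p,\varepsilon)(n\Delta)^{C_p}$. If $\OPT=0$, its coordinates are signed square roots of rationals.
\end{cor}

\begin{proof}
Let $G_{ij}:=(D_{1i}^2+D_{1j}^2-D_{ij}^2)/2$. The matrix $D$ is realizable in the plane exactly when $G$ is positive semidefinite of rank at most two~\cite{Sch35}. This can be tested in polynomial time, and a factorization of $G$ then gives a realization.

Otherwise $G$ has a nonzero minor of order three, or a negative principal minor of order at most two. Such a minor has absolute value at least $1/8$. Changing all distances by at most $t\le1$ changes it by $O(\Delta^5t)$. Hence $\OPT\ge(c\Delta^{-5})^p$. Apply Theorem~\ref{thm:main} with accuracy $\varepsilon/2$ and $B=\lceil C\Delta^6/\varepsilon\rceil$.
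\end{proof}

\begin{thebibliography}{BCHJL23}

\bibitem[ABH25]{ABH25} P.~Anderson, A.~Bakshi, and S.~B. Hopkins. Additive approximation schemes for low-dimensional embeddings. arXiv:2509.09652, 2025.

\bibitem[Aro98]{Aro98} S.~Arora. Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems. \emph{J. ACM}, 45(5):753--782, 1998.

\bibitem[B\u{a}d03]{Bad03} M.~B\u{a}doiu. Approximation algorithm for embedding metrics into a two-dimensional space. In \emph{Proc. SODA}, 2003.

\bibitem[BDHI06]{BDHI06} M.~B\u{a}doiu, E.~D. Demaine, M.~Hajiaghayi, and P.~Indyk. Low-dimensional embedding with extra information. \emph{Discrete Comput. Geom.}, 36(4):609--632, 2006.

\bibitem[BCHJL23]{BCHJL23} A.~Bakshi, V.~Cohen-Addad, S.~B. Hopkins, R.~Jayaram, and S.~Lattanzi. Metric embeddings beyond bi-Lipschitz distortion via Sherali--Adams. arXiv:2311.17840, 2023.

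\bibitem[BBB+19]{BBB19} F.~Ban, V.~Bhattiprolu, K.~Bringmann, P.~Kolev, E.~Lee, and D.~P. Woodruff. A PTAS for $\ell_p$-low rank approximation. In \emph{Proc. SODA}, 2019.

\bibitem[BDMN26]{BDMN26} S.~Bhore, D.~Dey, A.~de~Mesmay, and A.~Newman. Fitting Euclidean distances with minimum disagreements. arXiv:2612.07493, 2026.

\bibitem[CD06]{CD06} L.~Cayton and S.~Dasgupta. Robust Euclidean embedding. In \emph{Proc. ICML}, 2006.

\bibitem[CFS21]{CFS21} V.~Cohen-Addad, A.~E. Feldmann, and D.~Saulpic. Near-linear time approximation schemes for clustering in doubling metrics. \emph{J. ACM}, 68(6), 2021.

\bibitem[DHK+21]{DHKLU21} E.~Demaine, A.~Hesterberg, F.~Koehler, J.~Lynch, and J.~Urschel. Multidimensional scaling: approximation and complexity. In \emph{Proc. ICML}, 2021.

\bibitem[Dha04]{Dha04} K.~Dhamdhere. Approximating additive distortion of embeddings into line metrics. In \emph{Proc. APPROX--RANDOM}, 2004.

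\bibitem[Fan26]{Fan26} C.~Fan. The approximation complexity of Euclidean metric repair. arXiv:2611.40693, 2026.

\bibitem[FK99]{FK99} A.~Frieze and R.~Kannan. Quick approximation to matrices and applications. \emph{Combinatorica}, 19(2):175--220, 1999.

\bibitem[GGR98]{GGR98} O.~Goldreich, S.~Goldwasser, and D.~Ron. Property testing and its connection to learning and approximation. \emph{J. ACM}, 45(4):653--750, 1998.

\bibitem[GR87]{GR87} L.~Greengard and V.~Rokhlin. A fast algorithm for particle simulations. \emph{J. Comput. Phys.}, 73(2):325--348, 1987.

\bibitem[HJM26]{HJM26} H.~Huang, P.~Jiradilok, and E.~Mossel. Denoising distances in metric measure spaces. arXiv preprint, June 2026.

\bibitem[Joh48]{Joh48} F.~John. Extremum problems with inequalities as subsidiary conditions. In \emph{Studies and Essays Presented to R. Courant}, pages 187--204. Interscience, 1948.

\bibitem[Kru64]{Kru64} J.~B. Kruskal. Multidimensional scaling by optimizing goodness of fit to a nonmetric hypothesis. \emph{Psychometrika}, 29(1):1--27, 1964.

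\bibitem[Sch35]{Sch35} I.~J. Schoenberg. Remarks to Maurice Fr\'echet's article ``Sur la d\'efinition axiomatique d'une classe d'espace distanci\'es vectoriellement applicable sur l'espace de Hilbert''. \emph{Ann. of Math.}, 36(3):724--732, 1935.

\end{thebibliography}

\appendix

\section{Auxiliary approximation tools and proofs}\label{app:aux}

\begin{proof}[Proof of Lemma~\ref{lem:succ}]
Consider the norm $\|\varphi\|_*:=\bigl(T(\varphi)^p+\frac{4^{-p}}{100}|M\varphi|^p\bigr)^{1/p}$. By John's theorem~\cite{Joh48}, there is a matrix $G_0$ with
\[
\|\varphi\|_*\le|G_0M\varphi|\le\sqrt6\,\|\varphi\|_* .
\]
Its least singular value is at least $1/400$. Round $\frac54G_0$ entrywise to $G\in10^{-4}\Z^{6\times6}$. The rounding error has norm at most $3\cdot10^{-4}<1/1600$, so $|G_0\varphi|\le|G\varphi|\le\frac32|G_0\varphi|$. Since $\frac32\sqrt6<4$, the matrix $GM$ satisfies \eqref{eq:succ}.

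For any successor, $400^6|\det G|\ge1$ and $\|G\|\le400^5|\det G|$. So $G$ has a self-delimiting code of length $O(1+\log(400^6|\det G|))$. The determinants telescope along a chain.
\end{proof}

The other two lemmas rest on the following net, whose size does not depend on the dimensions of the matrix.

\begin{lemma}[A net for regression costs]\label{lem:net}
Let $(R_{ij})$ be any real matrix, let $r_i:=\sum_j|R_{ij}|^p$, and let $\theta\in(0,1)$. One can compute in polynomial time at most $C_\theta$ families $(k_i)_i$ of functions $\R^6\to\R$ with the following property. Suppose that $\omega_j\in[0,2]$ and $g_j\in\R^6$ satisfy $\sum_j\omega_j|\langle f,g_j\rangle|^p\le|f|^p$ for all $f$. Put
\[
F_i(f):=\sum_j\omega_j\bigl(|\langle f,g_j\rangle-R_{ij}|^p-|R_{ij}|^p\bigr).
\]
Then some family satisfies $|F_i(f)-k_i(f)|\le\theta|f|^p+e_i$ for all $i$ and $f$, where $e_i\ge0$ and $\sum_ie_i\le\theta\sum_ir_i$.
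\end{lemma}

\begin{proof}
Let $G(f):=\sum_j\omega_j|\langle f,g_j\rangle|^p$ and $\rho:=\sum_ir_i$. Let $L$ be large in terms of $\theta$.

\step{Large arguments}
If $|f|^p\ge Lr_i$, then \eqref{eq:young} gives $|F_i(f)-G(f)|\le\frac\theta2|f|^p$. The function $G^{1/p}$ is homogeneous and $1$-Lipschitz. So its rounded values on a net of the unit sphere determine $G(f)$ to within $\frac\theta2|f|^p$. This also covers all rows with $r_i=0$.

\step{Reduction to one argument}
Otherwise write $f=r_i^{1/p}z$ with $|z|^p\le L$. By Minkowski's inequality, $z\mapsto F_i(r_i^{1/p}z)/r_i$ is Lipschitz on this ball, with a constant depending only on $p$ and $L$. Rounding $z$ to a net of size $C_\theta$ thus costs at most $\theta r_i/2$. It remains to approximate, for one fixed $z$ and any prescribed $\theta'>0$, the vector $(F_i(r_i^{1/p}z))_i$ to within $O(\theta'\rho)$ in $\ell_1$, using boundedly many candidates.

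\step{Reduction to an inner product}
Put $a_j:=\langle z,g_j\rangle$, $b_{ij}:=R_{ij}/r_i^{1/p}$, and $\chi(a,b):=|a-b|^p-|a|^p-|b|^p$. Then
\[
F_i(r_i^{1/p}z)/r_i=G(z)+\sum_j\omega_j\chi(a_j,b_{ij}).
\]
For small $\alpha>0$, let $\bar b$ be $b$ rounded to a signed power of $1+\alpha$, with $\bar0=0$. Let $\chi_\alpha(a,t):=\chi(a,t)$ if $\alpha|a|\le|t|\le|a|/\alpha$, and $\chi_\alpha(a,t):=0$ otherwise. The function $\chi$ is continuous, homogeneous of degree $p$, and zero on both axes. So
\[
|\chi(a,b)-\chi_\alpha(a,\bar b)|\le o(1)\,(|a|^p+|b|^p)
\]
uniformly as $\alpha\to0$. Choose $\alpha$ so that this replacement changes the sum over $j$ by at most $\theta'$.

The new sum equals $\langle\Psi_i,\Xi\rangle$. The coordinates of these vectors are the pairs $(j,t)$, where $t\neq0$ is a rounded value occurring in column $j$, and
\[
\Psi_i(j,t):=|t|^{p/2}\mathbf 1_{\bar b_{ij}=t},\qquad
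\Xi(j,t):=\omega_j|t|^{-p/2}\chi_\alpha(a_j,t).
\]
The vectors $\Psi_i$ depend only on $R$ and $\alpha$, and $|\Psi_i|\lesssim1$. For each $j$, at most $C_\alpha$ coordinates of $\Xi$ are nonzero, and each has square at most $C_\alpha\omega_j|a_j|^p$. Hence $|\Xi|^2\le C_\alpha L$.

\step{Projection}
Let $\Xi'$ be the projection of $\Xi$ on the span of the top $d$ eigenvectors of $\sum_ir_i\Psi_i\Psi_i^\top$. This matrix has trace $O(\rho)$, so its remaining eigenvalues are $O(\rho/d)$. By Cauchy--Schwarz,
\[
\sum_ir_i|\langle\Psi_i,\Xi-\Xi'\rangle|\lesssim\rho\,|\Xi|/\sqrt d .
\]
Choose the constant $d$ large. Then enumerate $\Xi'$ in a $\theta'$-net of a bounded ball of this subspace, and $G(z)$ in a $\theta'$-net of $[0,L]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:field}]
Let $\theta':=c\theta$. Partition the product of the box and the disc into $C_{L,\alpha}$ cells, using a grid of side $\alpha\eta_q$ in $\R^4$. Fix a point in each cell $t$, and let $w_{t,j}$ be the value of $w$ between that point and $(x_j,b_j)$. Put
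\[
g_{t,j}:=J\varphi(b_j)/\max\{w_{t,j},\eta_q\}.
\]
If $(x_i,y_i)$ lies in the cell $t$, then \eqref{eq:bilinear} gives $\langle\varphi(y_i),g_{t,j}\rangle=(1+O(\alpha))\widehat E(y_i,b_j)$. For any other cell $t'$, we have $|\langle\varphi(y_i),g_{t',j}\rangle|\le CL|\widehat E(y_i,b_j)|$. Moreover,
\[
\sum_j\omega_j|\widehat E(y_i,b_j)|^p\lesssim\Phi_i(y_i).
\]
Let $\Phi_i^\natural$ be $\Phi_i$ with $\widehat E(y_i,b_j)$ replaced by $\langle\varphi(y_i),g_{t,j}\rangle$. For $\alpha$ small in terms of $\theta$, \eqref{eq:young} gives $|\Phi_i^\natural-\Phi_i|\le\theta'\Phi_i$. There is also a constant $C_*=C_{L,\theta}$, at least the number of cells, such that the seminorm given by
\[
T(\varphi)^p:=\frac{\theta'}{C_*}\sum_t\sum_j\omega_j|\langle\varphi,g_{t,j}\rangle|^p
\]
satisfies $T(\varphi(y_i))^p\le\theta'\Phi_i(y_i)$ on the disc. Since $\eta_q\ge N^{-5}$, we have $T\le N^{10}|\cdot|$. Put $M':=M\oplus T$.

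In the coordinates $f=(C_*/\theta')^{1/p}M'\varphi$, the functionals $g_{t,j}$ of each cell satisfy the hypothesis of Lemma~\ref{lem:net}. Apply that lemma to $(R_{ij})_{i\in v,j\in W_v}$ with accuracy $\theta'/C_*$. An index is a choice of one family for each cell. Its approximant is
\[
\widetilde\Phi_i:=\frac{\bigl(k_i(f)+3r_i+|M'\varphi|^p\bigr)_+}{1-\theta'} .
\]
For the right index, $|k_i(f)+3r_i-\Phi_i^\natural|\le|M'\varphi|^p+e_i'$, where $e'_i$ sums the errors over the cells and $\sum_ie'_i\le\theta'\rho_v$. Consequently
\[
\Phi_i\le\widetilde\Phi_i+2e'_i,\qquad
\widetilde\Phi_i+|M'\varphi|^p\le(1+C\theta')\Phi_i+2e_i'+5|M'\varphi|^p .
\]
By \eqref{eq:succ}, $5|M'\varphi|^p\le C\theta'\Phi_i+\frac1{20}|M\varphi|^p$. This proves \eqref{eq:field} with $e_i=2e'_i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dense}]
Let $\mathcal M:=|A|^2\sigma^p+\sum_{i,j\in A}D_{ij}^p$. Divide $A$ into $d$ groups of nearly equal size, and divide the disc by a grid of side $\sigma/d$. Modify the objective in two ways. For the at most $|A|^2/d$ pairs inside groups, replace the distance by zero. For all other pairs, replace each label by the center of its grid square. Leave $\kappa$ unchanged. By \eqref{eq:young}, if $d$ is large in terms of $\delta$ and $\Lambda$, the objective changes by at most $\delta\mathcal M/4$ for every labeling in the disc.

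Fix a group and the labels outside it. The modified objective is then a sum over the members of the group. Up to a constant, the stress of a member $i$ placed in a given square has the form $F_i(f)$ of Lemma~\ref{lem:net}. Here the matrix is the block of $D$ between the group and its complement, and $f$ is a fixed vector with $|f|^p=|A|(4\Lambda\sigma)^p$. Apply that lemma to each square, with sufficiently small accuracy. We obtain $C_{\delta,\Lambda}$ separable functions, which do not depend on the outside labels. One of them agrees with the modified objective, up to a constant, to within $\delta\mathcal M/(4d)$. Record a minimizer of each.

The algorithm returns the best combination of one recorded labeling for each group. To bound its value, start from $y$ and replace the groups one at a time by the minimizer for the appropriate function. Each replacement raises the modified objective by at most $\delta\mathcal M/(2d)$. The total loss in the true objective is at most $\delta\mathcal M$.
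\end{proof}

\end{document}
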